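# Two-measure Sobolev embeddings for $M^{1,p}$ on arbitrary metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarado, Górka and Hajłasz proved that, on a uniformly perfect space, the Sobolev, Trudinger and Morrey inequalities for $M^{1,p}(\mu)$ are equivalent to the bound $\mu(B(x,r))\ge\kappa r^s$. We give an explicit necessary and sufficient condition for $M^{1,p}(\mu)$ to embed into $L^q(\nu)$, $0<p<q\le\infty$, and into Lorentz and Orlicz spaces. It holds for every metric measure space and every second measure $\nu$ that is finite on balls. We then remove uniform perfectness from their theorem. Two of their inequalities must be renormalized for this, as an example shows. We also settle the critical case missing from their theorem on doubling measures.

## 1. Introduction

A *metric measure space* $(X,d,\mu)$ is a metric space with a Borel measure that is positive and finite on open balls. Such a space is separable. For $0<p<\infty$, a *$p$-pair* on an open set $\Omega$ consists of Borel functions $u,g\in L^p(\Omega,\mu)$, $g\ge0$, such that
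$$|u(x)-u(y)|\le d(x,y)\,(g(x)+g(y))$$
for all $x,y$ outside a $\mu$-null set. The functions $u$ that occur form the Hajłasz space $M^{1,p}(\Omega)$ [H].

We write $\|\cdot\|_p$ for the norm of $L^p(X,\mu)$. We put $p'=p/(p-1)$ if $p>1$, and $p'=\infty$ if $p\le1$. When we divide by a norm of $g$, it is assumed to be nonzero.

### 1.1. Known results

Fix $s>0$ and $\sigma>1$, and put $p^*=sp/(s-p)$. In the following list $B$ ranges over balls of finite radius $r\le\operatorname{diam}X$. In (b)–(d), $(u,g)$ ranges over pairs on $\sigma B$.

- **(a)** $\mu(B)\ge\kappa r^s$ for some $\kappa>0$.
- **(b)** For some $p<s$: $\big(\frac1{\mu(B)}\int_B|u|^{p^*}d\mu\big)^{1/p^*}\le Cr^{-s/p}\big(r\|g\|_{L^p(\sigma B)}+\|u\|_{L^p(\sigma B)}\big)$.
- **(c)** For some $p<s$: $\inf_{\xi\in\mathbb R}\big(\frac1{\mu(B)}\int_B|u-\xi|^{p^*}d\mu\big)^{1/p^*}\le Cr^{1-s/p}\|g\|_{L^p(\sigma B)}$.
- **(d)** For some $\gamma>0$: $\frac1{\mu(B)}\int_B\exp\Big[\Big(\frac{|u-u_B|}{C\|g\|_{L^s(\sigma B)}}\Big)^\gamma\Big]d\mu\le C$.
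- **(e)** For some $p>s$ and all $p$-pairs on $X$, a representative of $u$ satisfies $|u(x)-u(y)|\le Cd(x,y)^{1-s/p}\|g\|_p$.

The main theorem of Alvarado, Górka and Hajłasz [AGH, Theorem 1] states that (a)–(e) are equivalent if $X$ is uniformly perfect. Without that hypothesis they prove (a)⇔(b) and (a)⇒(c),(d),(e) [AGH, Theorems 6 and 17]. Related converses are in [G, K]. The strongest later results I know of are these.

- The theorem extends to Besov and Triebel–Lizorkin spaces [AYY] and to variable exponents [ADGK]. Uniform perfectness is still used there.
- Alvarado, Dughayshim and Hajłasz [ADH] proved that (a) gives (d) with the sharp exponent $\gamma=s'$ when $s>1$.
- Martín [M], extending [MO], showed for nonatomic infinite measures that bounds $\inf_x\mu(B(x,r))\ge v(r)$ are equivalent to rearrangement inequalities. In the power case he obtained Lorentz targets.
- For a second measure $\nu$, Björn and Kałamajska [BK] gave sufficient conditions for $M^{1,p}(\mu)\subset L^q(\nu)$. For Newtonian spaces they obtained a characterization, assuming among other things local doubling of both measures and a Poincaré inequality.

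### 1.2. New results

Fix $0<p<q<\infty$. A *gauge* is a nondecreasing function $\varphi:(0,\infty)\to(0,\infty)$ such that $a^{-1/q}\varphi(a)$ is nonincreasing. Set $\varphi(0)=0$ and $\varphi(\infty)=\sup\varphi$. For a Borel measure $\nu$ that is finite on balls, define
$$\|u\|_{\varphi,\infty}=\sup_{\lambda>0}\lambda\,\varphi(\nu\{|u|>\lambda\}),\qquad
\|u\|_{\varphi,p}^p=p\int_0^\infty\lambda^{p-1}\varphi(\nu\{|u|>\lambda\})^p\,d\lambda .$$
Then $\|u\|_{\varphi,\infty}\le\|u\|_{\varphi,p}$. The gauge $a^{1/q}$ gives $L^{q,\infty}(\nu)$ and $L^{q,p}(\nu)$, between which lies $L^q(\nu)$. The gauge $1$ gives $L^\infty(\nu)$. Orlicz spaces, including exponential ones, are covered by (9) below.

Fix a scale $R>0$ and put $t_j=2^{-j}R$. Write $F^t=\{y:d(y,F)<t\}$, and define
$$\mathcal W(F)=\Big\|\big(t_j\,\mu(F^{t_j})^{-1/p}\big)_{j\ge0}\Big\|_{\ell^{p'}},\qquad
W_J(x)=\Big\|\big(t_j\,\mu(B(x,t_j))^{-1/p}\big)_{j=0}^J\Big\|_{\ell^{p'}}.$$

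**Theorem 1.** *Let $(X,d,\mu)$ be any metric measure space, and let $\nu$ be any Borel measure finite on balls. Put*
$$A=\sup\{\varphi(\nu(F))\,\mathcal W(F):\ F\text{ bounded and Borel},\ \nu(F)>0\}.$$
*For $\tau\in\{p,\infty\}$, let $K_\tau$ be the best constant in*
$$\|u\|_{\varphi,\tau}\le K_\tau\big(\|g\|_p+R^{-1}\|u\|_p\big)$$
*over all $p$-pairs with $u$ continuous. Then*
$$A/4\le K_\infty\le K_p\le C(p,q)\,A .$$
*If $\nu\ll\mu$, the same holds with all $p$-pairs allowed.*

Continuity serves only to give meaning to $u$ when $\nu$ is singular. In two important cases it is enough to test balls.

**Theorem 2.**

1. *If $\nu=\mu$, then $A\approx\sup_{x,J}\varphi(\mu(B(x,t_J)))\,W_J(x)$, with constants depending only on $p,q$.*
2. *Suppose every ball of $X$ is covered by $N$ balls of half its radius. Then, for arbitrary $\mu$ and $\nu$, $A\approx\sup_{x,J}\varphi(\nu(B(x,t_{J+1})))\,W_J(x)$, with constants depending only on $p,q,N$.*
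3. *For $\varphi(a)=a^{1/q}$ there is a compact example in which $\varphi(\nu(B))\mathcal W(B)$ is bounded over all balls, but $A=\infty$.*

We return to (a)–(e). Put $\Phi_\gamma(t)=t^{2s}e^{t^\gamma}$. The following versions of (c) and (d) are normalized by $r^s$ instead of $\mu(B)$. They are required for balls $B$ of every radius $r$ and all pairs on $\sigma B$.

- **(c′)** For some $p<s$: $\inf_\xi\|u-\xi\|_{L^{p^*}(B)}\le C\|g\|_{L^p(\sigma B)}$.
- **(d′)** For some $\gamma>0$: $\inf_\xi\int_B\Phi_\gamma\Big(\frac{|u-\xi|}{C\|g\|_{L^s(\sigma B)}}\Big)d\mu\le r^s$.

**Theorem 3.** *Let $X$ be any metric measure space with at least two points.*

1. *Statements (a), (b), (c′), (d′) and (e) are equivalent. If they hold, then (c′) holds for every $p<s$, even with $L^{p^*,p}$ in place of $L^{p^*}$, and (d′) holds for every finite $\gamma\le s'$.*
2. *If $\mu$ is doubling, then the original statements (a)–(e) are equivalent.*
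3. *There is a space on which (c) holds for all $p<s$ and (d) holds for all $\gamma$, while (a) fails.*

The second main theorem of [AGH] characterizes the relative bound $\mu(tB)\ge ct^s\mu(B)$, $0<t\le1$, but omits the case $p=s$. The inequality in that case is
$$\frac1{\mu(B)}\int_B\exp\Big[\Big(\frac{\mu(\sigma B)^{1/s}|u-u_B|}{Cr\|g\|_{L^s(\sigma B)}}\Big)^\gamma\Big]d\mu\le C\tag{T}$$
for all balls $B$, with $r$ the radius, and all $s$-pairs on $\sigma B$. On uniformly perfect spaces, [AGH, Section 5] deduces from (T) the relative bound with exponent $s+\varepsilon$.

**Theorem 4.** *Let $s,\gamma>0$ and $\sigma>1$. On any metric measure space, (T) holds if and only if*
$$S_J(B):=\Big\|\Big(2^{-j}\big(\mu(B)/\mu(2^{-j}B)\big)^{1/s}\Big)_{j=0}^J\Big\|_{\ell^{s'}}\le C(1+J)^{1/\gamma}\tag{1}$$
*for all balls $B$ and all $J\ge0$. In particular, (T) implies*
$$\mu(tB)\ge c\,t^s\,(\log(e/t))^{-s/\gamma}\,\mu(B),\qquad 0<t\le1 .$$
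*For $s>1$ and $\gamma=s'$, the exponent $s/\gamma=s-1$ cannot be lowered, even on connected spaces. So (T) does not imply the relative bound with exponent $s$.*

To my knowledge these characterizations and counterexamples are new. In the forward direction of Theorem 3, the exponent $s'$ is due to [ADH], and Lorentz targets appear in [M]. Targets $L^q(\nu)$ with $q\le p$ are not treated here.

The main new steps are Lemma 5 and Proposition 6, which replace the usual covering arguments. I also use several known ideas:

- chains through level sets of $g$ [H];
- Maz'ya's truncation method [Maz];
- the shrinking radii of [KMR] and [AGH];
- ball growing, as in graph partitioning [LR].

## 2. An estimate for probability measures

In this section $R=1$, and constants depend only on $p,q$. Put $M=pq/(q-p)$, so that $1+M/q=M/p$. Let $\omega$ be a Borel probability measure such that, for some $\Lambda<\infty$,
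$$t\,\omega(F)^{1/q}\le\Lambda\,\mu(F^t)^{1/p}\qquad(F\text{ Borel},\ 0<t\le1),\tag{2}$$
$$\omega(B(x,t_{J+1}))^{1/q}\,W_J(x)\le\Lambda\qquad(x\in X,\ J\ge0).\tag{3}$$
Inequality (2) improves on sets where $\omega$ is spread thinly.

**Lemma 5.** *Let $S$ be Borel, $0<t\le1$ and $a>0$. If $\omega(B(x,t))\le a$ for all $x\in S$, then*
$$t^p\omega(S)\le C\Lambda^pa^{1-p/q}\mu(S^t).$$

*Proof.* For $i\ge0$ put
$$r_i=(1+2^{-i})t/2,\qquad\eta_i=(r_i-r_{i+1})/2=2^{-i-3}t,\qquad a_i=2^{-Mi}a .$$
Starting from $S'=S$, we delete parts of $S'$ in stages $i=0,1,\dots$. Throughout stage $i$ we will have
$$\omega(S'\cap B(x,r_i))\le a_i\quad\text{for all }x\in S'.\tag{4}$$
This holds for $i=0$ and is preserved by deletions.

In stage $i$, repeat the following as long as possible. Choose $x\in S'$ with $\omega(S'\cap B(x,r_{i+1}))>a_{i+1}$, record the set $T=S'\cap B(x,r_{i+1})$, and delete $B(x,r_i)$ from $S'$. Each step deletes mass greater than $a_{i+1}$, so the stage ends after finitely many steps. At its end, (4) holds for $i+1$.

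A step of stage $i$ deletes mass at most $a_i$. By (2) and the choice of $M$, its recorded set satisfies
$$\Lambda^p\mu(T^{\eta_i})\ge\eta_i^p\,a_{i+1}^{p/q}=2^{-3p-Mp/q}\,t^pa^{p/q-1}a_i .$$
A set recorded later, at a stage $i'\ge i$, has distance at least $2\eta_i\ge\eta_i+\eta_{i'}$ from $T$. Hence the neighbourhoods $T^{\eta_i}$ are pairwise disjoint subsets of $S^t$. Summing over all steps gives the required bound for the total deleted mass.

Let $S_\infty$ be the part never deleted. By (4), $\omega(S_\infty\cap B(x,t/2))=0$ for all $x\in S_\infty$. By separability, $\omega(S_\infty)=0$. ∎

**Proposition 6.** *For $k\in\mathbb Z$, let $f_k:X\to[0,2^k]$ be $2^k$-Lipschitz, and put $\mathcal E=\sum_k2^{kp}\mu\{f_k>0\}$. Then*
$$\int\Big(\sum_kf_k\Big)^pd\omega\le C\Lambda^p\mathcal E .$$

*Proof.* For $j\ge2$ let
$$F_{k,j}=\{2\cdot2^kt_j<f_k\le4\cdot2^kt_j\},\qquad m_{k,j}=\mu\big((F_{k,j})^{t_j}\big).$$
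For fixed $k$, the sets $F_{k,j}$ partition $\{f_k>0\}$. On $(F_{k,j})^{t_j}$ we have $2^kt_j<f_k<5\cdot2^kt_j$. So these neighbourhoods lie in $\{f_k>0\}$ and overlap at most three times. Hence
$$\sum_{k,j}2^{kp}m_{k,j}\le3\mathcal E .$$
Put $v_j=t_j\sum_k2^k\chi_{F_{k,j}}$, so that $\sum_kf_k\le4\sum_jv_j$. A sum of distinct powers of $2$ is at most twice their supremum, so
$$v_j^p\le2^pt_j^p\sum_k2^{kp}\chi_{F_{k,j}}.\tag{5}$$

Suppose $p\le1$. Then $(\sum v_j)^p\le\sum v_j^p$, and (2) gives $t_j^p\omega(F_{k,j})\le t_j^p\omega(F_{k,j})^{p/q}\le\Lambda^pm_{k,j}$. The result follows from (5).

Now suppose $p>1$. For $n\ge0$ put
$$G_{n,j}=\{x:2^{-n-1}<\omega(B(x,t_j))\le2^{-n}\},\qquad H_{n,j}=G_{n,j-1}\cap G_{n,j+1}\subset G_{n,j}.$$
These sets are Borel, since $x\mapsto\omega(B(x,t))$ is lower semicontinuous. For each $j$, the sets $G_{n,j}$ partition $X$ up to an $\omega$-null set. Thus $\sum_jv_j=\sum_n(P_n+Q_n)$ $\omega$-a.e., where
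$$P_n=\sum_jv_j\chi_{G_{n,j}\setminus H_{n,j}},\qquad Q_n=\sum_jv_j\chi_{H_{n,j}}.$$

*Estimate of $P_n$.* For fixed $x$ and $n$, the set $\{j:x\in G_{n,j}\}$ is an interval of integers. Only its endpoints contribute to $P_n(x)$, so this sum has at most two nonzero terms. By (5) and Lemma 5 with $a=2^{-n}$,
$$\int P_n^p\,d\omega\le C\sum_{k,j}2^{kp}t_j^p\,\omega(F_{k,j}\cap G_{n,j})\le C\Lambda^p2^{-n(1-p/q)}\mathcal E .$$

*Estimate of $Q_n$.* If $x\in H_{n,J}$, then $x\in G_{n,J+1}$, so (3) gives $W_J(x)\le\Lambda2^{(n+1)/q}$. The sequence $t_j\mu(B(x,t_j))^{-1/p}$, restricted to those $j$ with $x\in H_{n,j}$, therefore has $\ell^{p'}$ norm at most $\Lambda2^{(n+1)/q}$. Hölder's inequality and (5) give
$$Q_n(x)^p\le C\Lambda^p2^{np/q}\sum_{k,j}2^{kp}\mu(B(x,t_j))\,\chi_{F_{k,j}\cap H_{n,j}}(x).$$
Let $S=F_{k,j}\cap H_{n,j}$. If a ball $B(y,t_j)$ contains a point $x\in S$, then it lies in $B(x,t_{j-1})$, and so has $\omega$-measure at most $2^{-n}$. By Fubini's theorem,
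$$\int_S\mu(B(x,t_j))\,d\omega(x)=\int_{S^{t_j}}\omega(S\cap B(y,t_j))\,d\mu(y)\le2^{-n}m_{k,j}.$$
Hence $\int Q_n^p\,d\omega\le C\Lambda^p2^{-n(1-p/q)}\mathcal E$.

Since $q>p$, Minkowski's inequality and summation over $n$ finish the proof. ∎

## 3. Proof of Theorem 1

### 3.1. Sufficiency

We use only the following two conditions:
$$t\,\varphi(\nu(F))\le A'\mu(F^t)^{1/p}\qquad(F\text{ bounded and Borel},\ 0<t\le R),\tag{I}$$
$$\varphi(\nu(B(x,t_{J+1})))\,W_J(x)\le A'\qquad(x\in X,\ J\ge0).\tag{II}$$
Both hold with $A'=2A$. For (I), choose $j$ with $t_j\le t<2t_j$. For (II), take $F=B(x,t_{J+1})$ and note that $F^{t_{j+1}}\subset B(x,t_j)$ for $j\le J$.

We prove that (I) and (II) imply $K_p\le CA'$. After rescaling the metric, we may assume $R=1$.

**Step 1: a pointwise bound.** Let $(u,g)$ be a $p$-pair with exceptional null set $Z$, and put $h=g+|u|$. For $k\in\mathbb Z$ define
$$E_k=\{h\le2^k\}\setminus Z,\qquad\delta_k=\min\{1,d(\cdot,E_k)\},\qquad U=\sum_k2^k\delta_k ,$$
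with $\delta_k=1$ if $E_k$ is empty. The union of the $E_k$ has full measure, hence is dense. So $\delta_k\downarrow0$ as $k\to\infty$. Also
$$\sum_k2^{kp}\mu\{\delta_k>0\}\le\sum_k2^{kp}\mu\{h>2^k\}\le C\|h\|_p^p.\tag{6}$$
We claim that $|u|\le6U$ on $\bigcup_kE_k$, and everywhere if $u$ is continuous.

Fix such a point $x$, an integer $l$ with $\delta_l(x)<1$, and $\varepsilon>0$. For $k\ge l$ choose $y_k\in E_k$ with $d(x,y_k)\le\delta_k(x)+\varepsilon4^{-|k|}$, taking $y_k=x$ if $x\in E_k$. Then $u(y_k)\to u(x)$ and $|u(y_l)|\le2^l$, and
$$|u(y_{k+1})-u(y_k)|\le3\cdot2^k\big(2\delta_k(x)+5\varepsilon4^{-|k|}\big).$$
Summing and letting $\varepsilon\to0$ gives $|u(x)|\le2^l+6\sum_{k\ge l}2^k\delta_k(x)$. If there is a least admissible $l$, then for that $l$ we have $2^l=\sum_{k<l}2^k\delta_k(x)$. Otherwise let $l\to-\infty$. This proves the claim.

In both cases of the theorem it follows that $|u|\le6U$ $\nu$-a.e.

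**Step 2: truncation.** The partial sum $U_k=\sum_{l\le k}2^l\delta_l$ is $2^{k+1}$-Lipschitz. Since $2^k\delta_k=\sum_{l<k}2^l\delta_k\le U_{k-1}$, we have $U_k\le2U_{k-1}$. For $m\in\mathbb Z$ put
$$T_m(z)=\min\{(z-2^m)_+,2^m\},\qquad f_{m,k}=\tfrac13\big(T_m(U_k)-T_m(U_{k-1})\big).$$
Each $f_{m,k}$ is $2^k$-Lipschitz with values in $[0,2^k]$. Moreover $\sum_kf_{m,k}=2^m/3$ on $\{U>2^{m+1}\}$.

If $f_{m,k}(x)>0$, then $\delta_k(x)>0$ and $2^m<U_k(x)\le2U_{k-1}(x)<2^{m+2}$. For given $x$ and $k$, this allows at most two values of $m$. By (6), the numbers $\mathcal E_m=\sum_k2^{kp}\mu\{f_{m,k}>0\}$ satisfy
$$\sum_m\mathcal E_m\le C\|h\|_p^p .$$

**Step 3: level sets.** Let $E\subset\{U>2^{m+1}\}$ be bounded and Borel, with $a=\nu(E)>0$. Put $\omega=\nu|_E/a$. The gauge property gives
$$\varphi(a)\,\omega(F)^{1/q}\le\varphi(\nu(F\cap E))$$
for every Borel set $F$. So (I) and (II) imply (2) and (3) with $\Lambda=A'/\varphi(a)$. Proposition 6 yields $2^{mp}\varphi(a)^p\le CA'^p\mathcal E_m$.

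Let $E$ increase to $\{U>2^{m+1}\}$, using the continuity of $\varphi$ on $(0,\infty]$, and sum over $m$. We obtain
$$\|u\|_{\varphi,p}^p\le C\sum_m2^{mp}\varphi(\nu\{U>2^{m+1}\})^p\le CA'^p\|h\|_p^p .$$
Thus $K_p\le CA'$.

### 3.2. Necessity

Let $F$ be nonempty and bounded. Let $\psi:[0,\infty)\to[0,\infty)$ be nonincreasing and vanish on $[R,\infty)$. We call
$$u(y)=\int_{d(y,F)}^\infty\psi(t)\,dt,\qquad g(y)=\psi(d(y,F))$$
a *test pair of $F$*. If $d(y,F)\le d(z,F)$, then $0\le u(y)-u(z)\le g(y)\,d(y,z)$. So $(u,g)$ is a $p$-pair and $u$ is Lipschitz. Also $0\le u\le Rg$, and both functions vanish outside $F^R$.

Take $\psi=\max_{0\le j<J}c_j\chi_{[0,t_j)}$ with $c_j\ge0$. Then
$$\|g\|_p^p\le\sum_{j<J}c_j^p\mu(F^{t_j}),\qquad u\ge\tfrac12\sum_{j<J}c_jt_j\ \text{ on }F^{t_J}.$$
Suppose that $\|u\|_{\varphi,\infty}\le K\|g\|_p$ for all test pairs of $F$. Optimizing over $(c_j)$ gives
$$\varphi(\nu(F^{t_J}))\,\Big\|\big(t_j\mu(F^{t_j})^{-1/p}\big)_{j<J}\Big\|_{\ell^{p'}}\le2K.\tag{7}$$
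Since $u\le Rg$, we may take $K=2K_\infty$. Using $F\subset F^{t_J}$ and letting $J\to\infty$, we get $A\le4K_\infty$. ∎

## 4. Proof of Theorem 2

Write $m_j=\mu(B(x,t_j))$ and $A_R(x)=\sup_J\varphi(m_J)W_J(x)$.

**Lemma 7.** *Let $\nu=\mu$.*

1. *If $F$ is bounded and Borel, $\mu(F)>0$ and $x\in F$, then $\varphi(\mu(F))\mathcal W(F)\le3A_R(x)$.*
2. *If $\|u\|_{\varphi,\infty}\le K\|g\|_p$ for all test pairs of $\{x\}$, then $A_R(x)\le C(p,q)K$.*

*Proof.* 1. The indices with $m_j\ge\mu(F)$ form an initial segment. Since $B(x,t_j)\subset F^{t_j}$, they contribute at most $A_R(x)$. Suppose $L$ is the first index outside this segment. As $\varphi(a)a^{-1/p}$ decreases, for $j\ge L$ we have
$$\varphi(\mu(F))\,t_j\,\mu(F^{t_j})^{-1/p}\le t_j\varphi(m_L)m_L^{-1/p}\le2^{L-j}A_R(x).$$
These terms contribute at most $2A_R(x)$.

2. By (7), the terms with $j<J$ in $\varphi(m_J)W_J(x)$ contribute at most $2K$. For the last term put $r_i=(1+2^{-i})t_J/2$ and $a_i=2^{-Mi}m_J$. We have $\mu(B(x,r_0))=a_0$, and $\mu(B(x,r_i))\ge m_{J+1}>0$ for all $i$. So there is an $i$ with
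$$\mu(B(x,r_i))\le a_i,\qquad\mu(B(x,r_{i+1}))>a_{i+1}.$$
Testing with $\psi=\chi_{[0,r_i)}$ gives $2^{-i-2}t_J\varphi(a_{i+1})\le Ka_i^{1/p}$. Now $\varphi(a_{i+1})\ge2^{-M(i+1)/q}\varphi(m_J)$ and $1+M/q=M/p$. Hence $\varphi(m_J)\,t_J\,m_J^{-1/p}\le2^{2+M/q}K$. ∎

**Part 1.** Lemma 7 and Theorem 1 give $A\le3\sup_xA_R(x)\le CK_\infty\le CA$.

**Part 2.** By Section 3, it suffices to derive (I) from (II), with a constant depending on $N$ and $p$. Let $t_j\le t<2t_j$. Take a maximal $t_{j+1}$-separated subset $\{x_i\}$ of $F$; it is finite. The balls $B(x_i,t_{j+1})$ cover $F$. The balls $B(x_i,t_j)$ lie in $F^t$ and have overlap bounded in terms of $N$. The function $\varphi^p$ is subadditive, because $\varphi(a)^p/a$ decreases. Hence
$$t_j^p\varphi(\nu(F))^p\le\sum_it_j^p\varphi\big(\nu(B(x_i,t_{j+1}))\big)^p\le A'^p\sum_i\mu(B(x_i,t_j))\le CA'^p\mu(F^t).$$

**Part 3.** Take $R=1$. Choose integers $1=n_0<n_1<\cdots$, each dividing the next, with $n_kn_{k+1}^{-p/q}\le2^{-k^2}$. Form the rooted tree in which each vertex of level $k$ has $n_{k+1}/n_k$ children. Give the edges between levels $k-1$ and $k$ length $2^{-k}$.

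Let $X$ be the completion of the vertex set. It is compact, and consists of the vertices and the set $E$ of ends. Let $\nu$ be the uniform probability measure on $E$. Let $\mu$ be carried by the vertices, with mass $1$ at the root and mass $n_{k+1}^{-p/q}$ at each vertex of level $k\ge1$.

Suppose $B=B(y,r)$ has $\nu(B)>0$. Let $v$, of level $k$, be the last common ancestor of the ends in $B$. Then $B$ contains ends below two different children of $v$. The path from $y$ to at least one of them passes through $v$, so $r>d(y,v)+2^{-k}$. Thus $B$ contains $v$, and also its parent if $k\ge1$. Therefore
$$\nu(B)^{p/q}\le n_k^{-p/q}\le\mu(B),$$
which gives $\nu(B)^{1/q}\mathcal W(B)\le2$.

On the other hand, $\nu(E)=1$ and $\mu(E^{t_j})\le\sum_{k>j}2^{-k^2}$. So $\mathcal W(E)=\infty$. ∎

## 5. Local inequalities and Orlicz targets

A subscript $B$ on a norm means that $\nu=\mu|_B$.

**Proposition 8.** *Let $B$ be a ball of radius $r$, and let $\sigma>1$.*

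1. *Put $R=\min\{1,\sigma-1\}r$. Every $p$-pair on $\sigma B$ satisfies*
$$\inf_\xi\|u-\xi\|_{\varphi,p;B}\le C(p,q,\sigma)\,\sup_{x\in B}A_R(x)\,\|g\|_{L^p(\sigma B)}.\tag{8}$$
2. *Suppose $\inf_\xi\|u-\xi\|_{\varphi,\infty;B}\le K\|g\|_{L^p(\sigma B)}$ for all such pairs. Then $A_R(x)\le C(p,q)K$ for all $x$ and $R$ with $B(x,R)\subset B$ and $\mu(B(x,R))\le\mu(B)/2$.*

*Proof.* 1. Work in the space $\sigma B$, with $\nu=\mu|_B$. The balls $B(x,t_j)$ with $x\in B$ lie in $\sigma B$. Lemma 7(1), applied to $F\cap B$, gives $A\le3\sup_{x\in B}A_R(x)$.

Choose a nonexceptional $y\in\sigma B$ at which $g^p$ is at most its mean over $\sigma B$, and put $\xi=u(y)$. Then $|u-\xi|\le2\sigma r(g+g(y))$ a.e., so $\|u-\xi\|_{L^p(\sigma B)}\le Cr\|g\|_{L^p(\sigma B)}$. Apply Theorem 1 to $u-\xi$.

2. Let $(u,g)$ be a test pair of $\{x\}$, and let $\lambda>0$. If $\xi\le\lambda/2$, then $|u-\xi|>\lambda/2$ on $\{u>\lambda\}\subset B(x,R)$. If $\xi>\lambda/2$, the same holds on $B\setminus B(x,R)$, whose measure is at least $\mu\{u>\lambda\}$. So $\|u\|_{\varphi,\infty}\le2\|u-\xi\|_{\varphi,\infty;B}$ for every $\xi$, and Lemma 7(2) applies. ∎

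Let $\Phi$ be a homeomorphism of $[0,\infty)$ with $\Phi(t)/t^q$ nondecreasing. Then $\varphi(a)=1/\Phi^{-1}(1/a)$ is a gauge. The Luxemburg functional $\|u\|_\Phi=\inf\{K:\int\Phi(|u|/K)\,d\nu\le1\}$ satisfies
$$\|u\|_{\varphi,\infty}\le\|u\|_\Phi\le C(p)\|u\|_{\varphi,p}.\tag{9}$$
The first inequality is Chebyshev's. For the second, put $a_m=\nu\{|u|>2^m\}$ and $\varepsilon_m=2^{m+1}\varphi(a_m)$, so that $\sum\varepsilon_m^p\le C\|u\|_{\varphi,p}^p$. If $\sum\varepsilon_m^p\le1$, then
$$\int\Phi(|u|)\,d\nu\le\sum_{a_m>0}a_m\Phi\big(\varepsilon_m\Phi^{-1}(1/a_m)\big)\le\sum_m\varepsilon_m^q\le1 .$$
Homogeneity now gives (9).

We will apply (9) to $\Phi_\gamma/V$, where $V>0$, with $p=s$ and $q=2s$. The gauge is $\varphi_V(a)=1/\Phi_\gamma^{-1}(V/a)$, and
$$\Phi_\gamma^{-1}(z)\approx z^{1/(2s)}\quad(z\le1),\qquad\Phi_\gamma^{-1}(z)\approx\log^{1/\gamma}(e+z)\quad(z\ge1).\tag{10}$$

## 6. Proof of Theorem 3

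Put $D=\operatorname{diam}X$. Recall that (a)⇔(b) and (a)⇒(c),(d),(e) are known in this generality.

**(a) implies (c′) and (d′).** We may assume $r\le2D$, since the inequalities for larger $r$ follow from those for $r=2D$. Take $R$ as in Proposition 8(1), and let $x\in B$. For $j\le J$ we have $m_j\ge\max\{m_J,\kappa(t_j/2)^s\}$. With $\tau_j=t_jm_J^{-1/s}$, this gives
$$t_jm_j^{-1/p}\le Cm_J^{1/s-1/p}\min\{\tau_j,\tau_j^{1-s/p}\}.$$

If $p<s$, summing two geometric series gives $W_J(x)\le Cm_J^{-1/p^*}$. Then (8), with $q=p^*$ and $\varphi(a)=a^{1/p^*}$, is the Lorentz form of (c′).

If $p=s$, put $z=r^s/m_J$. Then $W_J(x)\le Cz^{1/s}$ for $z\le1$, and $W_J(x)\le C\log^{1/s'}(e+z)$ for $z\ge1$. By (10), $W_J(x)\le C\Phi_\gamma^{-1}(z)$ whenever $\gamma\le s'$. Now (8) and (9), with $V=r^s$, give (d′).

**Each of (c′), (d′), (e) implies (a).** Fix $x\in X$ and a finite $r\le D$. Then $B(x,r/3)\ne X$. Put
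$$\rho=d\big(x,X\setminus B(x,r/3)\big)\ge r/3 .$$
Then $B(x,\rho)=B(x,r/3)$, and there is a point $y$ with $\rho\le d(x,y)<2\rho$. The balls $B(x,\rho/2)$ and $B(y,\rho/2)$ are disjoint and lie in $B=B(x,3\rho)$. Let $B'=B(w,\rho/2)$ be one of the two with least measure, and put $m=\mu(B')$. Then $m\le\mu(B)/2$ and $m\le\mu(B(x,r))$. It suffices to prove $m\ge c\rho^s$.

Under (c′) or (d′), Proposition 8(2) bounds $A_{\rho/2}(w)$. Its term $J=0$ gives $\rho\,\varphi(m)\le Cm^{1/p}$.

- For (c′), $\varphi(m)=m^{1/p^*}$, so $\rho\le Cm^{1/s}$.
- For (d′), use (9) and put $z=(3\rho)^s/m$. We get $z^{1/s}\le C\Phi_\gamma^{-1}(z)$, so $z\le C$ by (10).

Under (e), use the pair
$$u=(\rho/2-d(\cdot,w))_+,\qquad g=\chi_{B'}.\tag{11}$$
It gives $\rho/2=|u(x)-u(y)|\le C\rho^{1-s/p}m^{1/p}$, so again $m\ge c\rho^s$. This proves part 1.

**Part 2.** Keep the same notation, and let $\mu$ be doubling. Then $\mu(\frac12B')\ge c\mu(B)$. If $3\rho>D$, then $B=X$, and $m\ge c\mu(X)\ge c\mu(X)D^{-s}\rho^s$.

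Otherwise (c) or (d) applies to $B$. The function $u$ in (11) is at least $\rho/4$ on $\frac12B'$ and vanishes on $B\setminus B'$. So for every $\xi$ we have $|u-\xi|\ge\rho/8$ on a subset of $B$ of measure at least $c\mu(B)$. Then (c) gives $\rho\le C\rho^{1-s/p}m^{1/p}$, and (d) gives $\rho\le Cm^{1/s}$. In both cases $m\ge c\rho^s$.

**Part 3.** Let $X=\{1,2,\dots\}$ with the usual metric. Put $\mu\{n\}=1/n$ for even $n$, and $\mu\{n\}=\exp(e^n)$ for odd $n$. Since $\mu(B(2n,1))\to0$, (a) fails.

Statements (c) and (d) are trivial on one-point balls. Let $B$ be any other ball, of radius $r$, and put $N=\max B\ge r$. Let $z\ge N-1$ be the largest odd point of $B$. Then
$$\frac{\mu(B\setminus\{z\})}{\mu(B)}\le N\exp(e^{z-2}-e^z)\le\eta_N:=N\exp(-e^{N-2}).$$
Normalize $\|g\|_{L^p(\sigma B)}=1$. Then $g\le N^{1/p}$ on $B$, so the oscillation of $u$ on $B$ is at most $2N^{1+1/p}$.

For $p<s$ take $\xi=u(z)$. The left side of (c) is at most
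$$2N^{1+1/p}\eta_N^{1/p^*}\le CN^{1-s/p}\le Cr^{1-s/p}.$$
For $p=s$ we have $|u(z)-u_B|\le2N^{1+1/s}\eta_N\le C$. So the mean of $\exp(|u-u_B|^\gamma)$ over $B$ is at most $C+\eta_N\exp((2N^{1+1/s})^\gamma)$, which is bounded in $N$. ∎

## 7. Proof of Theorem 4

Let $B$ have radius $r$, and put $V=\mu(B)$. We use $p=s$ and the gauge $\varphi_V$.

**(1) implies (T).** The case $J=1$ shows that $\mu$ is doubling. Take $R$ as in Proposition 8(1), and let $x\in B$. Then $m_0\approx V\approx\mu(\sigma B)$, and
$$W_J(x)=Rm_0^{-1/s}S_J(B(x,R)).$$
Put $L=\lceil s^{-1}\log_2(m_0/m_J)\rceil$. The terms of $S_J$ with $L<j\le J$ are at most $2^{L-j}$. By (1) and (10),
$$S_J\le S_L+1\le C(1+L)^{1/\gamma}\le C\Phi_\gamma^{-1}(V/m_J).$$
So $A_R(x)\le CrV^{-1/s}$. By (8) and (9) there is a $\xi$ with
$$\int_B\Phi_\gamma(|u-\xi|/K)\,d\mu\le V,\qquad K=CrV^{-1/s}\|g\|_{L^s(\sigma B)}.$$
In particular $u\in L^1(B)$ and $|u_B-\xi|\le CK$. Hence $|u-u_B|/(2K)\le\max\{|u-\xi|/K,\,C\}$. Since $e^{t^\gamma}\le e+\Phi_\gamma(t)$, (T) follows.

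**(T) implies (1).** Chebyshev's inequality, (10) and $\mu(\sigma B)\ge V$ give
$$\|u-u_B\|_{\varphi_V,\infty;B}\le CrV^{-1/s}\|g\|_{L^s(\sigma B)}.$$
Put $z_j=V/\mu(2^{-j}B)$. The indices with $z_j<2$ contribute at most $2^{1+1/s}$ to $S_J(B)$. If there are other indices $j\le J$, let $j_0$ be the first, and apply Proposition 8(2) to the ball $2^{-j_0}B$. In either case,
$$S_J(B)\le C\log^{1/\gamma}(e+z_J).$$
The last term of $S_J(B)$ now gives $2^{-J}z_J^{1/s}\le Cz_J^{1/(2s)}$, so $z_J\le C4^{sJ}$. Substituting this in the last display proves (1).

The logarithmic lower bound for $\mu(tB)$ follows by keeping only the term $j=J$ in (1).

**Sharpness.** Let $s>1$ and $0<\beta<s-1$, and put $\alpha=\beta/(s-1)\in(0,1)$. On $X=[0,\infty)$ take
$$d\mu=x^{s-1}\ell(x)^\beta\,dx,\qquad\ell(x)=1+|\log_2x| .$$
Since $\ell(xy)\le\ell(x)\ell(y)$, we have $\mu(B(x,t))\approx t\,y^{s-1}\ell(y)^\beta$, where $y=\max\{x,t\}$.

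Fix $x$ and put $\theta(t)=(t^s/\mu(B(x,t)))^{1/(s-1)}$. Then
$$\theta(t)\approx\ell(t)^{-\alpha}\quad(t\ge x),\qquad\theta(t)\approx(t/x)\,\ell(x)^{-\alpha}\le C\ell(t)^{-\alpha}\quad(t\le x),$$
and
$$S_J(B(x,r))^{s'}=\sum_{j=0}^J\frac{\theta(2^{-j}r)}{\theta(r)} .$$
If $r\le x$, this sum is bounded. If $r>x$, put $\tau=\log_2r$. The sum is then at most
$$C(1+|\tau|)^\alpha\sum_{j=0}^J(1+|\tau-j|)^{-\alpha}\le C(1+J).$$
For $J\le|\tau|/2$ the last inequality holds term by term. For $J>|\tau|/2$ it holds because the inner sum is at most $C(1+J)^{1-\alpha}$.

So (1), and hence (T), holds with $\gamma=s'$. But
$$\frac{\mu(B(0,1))}{\mu(B(0,r))}\approx r^{-s}(\log r)^{-\beta}\qquad(r\ge2),$$
and $\beta$ can be taken arbitrarily close to $s-1$. ∎
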